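\documentclass[a4paper, oneside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\Fr}{\mathrm{Frob}}

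\begin{document}

\title[A short construction of a higher rank Euler system]{A short construction of Sakamoto's higher rank Euler system over a totally real field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sakamoto proved that the $p$-adic $L$-functions of a totally real field of degree $r$ come from an Euler system of rank $r$ for the multiplicative group. We give a short proof of this theorem. The system is the $p$-adic $L$-function times a wedge of semi-local classes, and its integrality is deduced from the classical main conjecture by the Cayley--Hamilton theorem. No equivariant main conjecture, generalized characteristic ideal or perfect complex is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kolyvagin's method bounds Selmer groups by means of norm-compatible families of cohomology classes. Over a general number field, one expects these families to lie in exterior powers of cohomology groups \cite{PR}, or more precisely in the lattices introduced by Rubin \cite{Ru, BS1}. For the multiplicative group over a totally real field, Sakamoto \cite{Sa1} obtained such a family from the Iwasawa main conjecture. The purpose of this paper is to give a simpler proof of his theorem.

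We begin with the setting of \cite{Sa1}, which remains in force throughout. Let $k$ be a totally real field of degree $r$. Let $\chi \neq 1$ be a totally even character of $G_k$ of finite order, and $L$ the field that it cuts out. The odd prime $p$ is assumed to divide neither $[L:k]$ nor the class number of $k$. Put
\[
\cO := \bZ_p[\im(\chi)], \qquad T := \cO(1)\otimes\chi^{-1},
\]
and let $\fm$ be the maximal ideal of $\cO$. Let $S$ consist of the places of $k$ that divide $p\infty$ or ramify in $L$. Let $\cK$ be the largest abelian pro-$p$ extension of $k$ unramified at $S$, and $\Omega$ the set of its finite subextensions. For $K\in\Omega$, we obtain $S_K$ by adding to $S$ the primes ramified in $K$. With $k_\infty$ the cyclotomic $\bZ_p$-extension of $k$, put
\[
\Lambda_K := \cO[[\Gal(k_\infty K/k)]], \qquad \Lambda_\cK := \varprojlim_{K\in\Omega}\Lambda_K, \qquad \bT_K := T\otimes_\cO\Lambda_K,
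\]
where $\sigma\in G_k$ acts on the factor $\Lambda_K$ as multiplication by $\sigma^{-1}$. We are concerned with the global and semi-local cohomology groups
\[
H_K := H^1(G_{k,S_K},\bT_K), \qquad P_K := \bigoplus_{\fp\mid p}H^1(G_{k_\fp},\bT_K), \qquad P_\cK := \varprojlim_{K\in\Omega}P_K,
\]
and with the $\chi$-part $X_K^\chi$ of the $p$-ramified Iwasawa module over $KL(\mu_{p^\infty})$.

Write $\ES_s(T)$ for the module of Euler systems of rank $s$ (Definition~\ref{def:es}). Suitably normalized, the Deligne--Ribet $p$-adic $L$-functions $L_{p,K}^\chi\in\Lambda_K$ form an element $\cL_p^\chi$ of $\ES_0(T)$ (Lemma~\ref{lem:rel}). Under the condition
\begin{equation}\label{loc}\tag{L}
H^0(G_{k_\fp},T/\fm T) = H^2(G_{k_\fp},T/\fm T) = 0 \quad\text{for all } \fp\mid p,
\end{equation}
the $\Lambda_\cK$-module $P_\cK$ is free of rank $r$ (Lemma~\ref{lem:free}). Each choice of basis then turns localization at $p$ into a rank reduction map $\ES_r(T)\to\ES_0(T)$.

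\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Assume that $X_k^\chi$ has $\mu$-invariant zero, as is the case if it is $p$-torsion-free. Let $b_1,\dots,b_r\in P_\cK$, with components $b_{i,K}\in P_K$.
\begin{itemize}
\item[(i)] The elements
\[
c_K := L_{p,K}^\chi\cdot b_{1,K}\wedge\dots\wedge b_{r,K}
\]
lie in ${\bigcap}^r_{\Lambda_K}H_K$ and form an Euler system $c\in\ES_r(T)$.
\item[(ii)] If \eqref{loc} holds and $b_1,\dots,b_r$ is a basis of $P_\cK$, then the rank reduction map $\ES_r(T)\to\ES_0(T)$ is injective, and $c$ is the unique Euler system with image $\cL_p^\chi$.
\end{itemize}
\end{theorem}

Part (ii) is the main theorem of Sakamoto's paper \cite[Theorem~1.3]{Sa1}. Part (i) does not require \eqref{loc}.

The idea of the proof is as follows. The quotient $P_K/H_K$ embeds in the torsion module $X_K^\chi$, so $c_K$ is a global element with denominators. Its norm relations are those of $L_{p,K}^\chi$, and only its integrality is in question. We clear the denominators in two ways. Since $\mu=0$, a monic polynomial clears them. By Wiles's theorem \cite{Wi} and a triangular change of generators, so does a power of $p$. These two multipliers are coprime, so $c_K$ lies in Rubin's lattice.

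\begin{remark}
The plan of lifting $\cL_p^\chi$ through the embedding $P_K/H_K\hookrightarrow X_K^\chi$, and the normalization of $L_{p,K}^\chi$, are Sakamoto's. To carry out the plan, he defines characteristic ideals over arbitrary noetherian rings. He proves that, over Gorenstein rings among others, they are reflexive and can only grow on passing to a submodule \cite[Appendices~B and~C]{Sa1}. He then applies Kurihara's equivariant refinement of Wiles's theorem, which computes a Fitting ideal over $\Lambda_K$. Proposition~\ref{prop:key} below replaces both steps. Wiles's theorem remains an input, as in \cite{Sa1}, but we use only one divisibility, for one character at a time and with $p$ inverted. We do not revisit the application to higher Fitting ideals given in \cite{Sa1}.
\end{remark}

\begin{remark}
For $p$ unramified in $k$, Burns and Sano \cite{BS2} construct an Euler system of rank $r$ in another way; see also Atsuta \cite{At}. Burns and Sano need no assumption on $\mu$, and they obtain interpolation formulas that are not addressed here. Their method uses determinants of cohomology complexes, the main conjecture in determinantal form, Coleman maps and a functional equation for vertical determinantal systems.

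It is a familiar device to argue character by character away from $p$ and to use $\mu=0$ at $p$; see Burns and Greither \cite{BG}. It has been applied to the structure of the module of Euler systems by Sakamoto \cite{Sa2}, Daoud \cite{Da}, and Sakamoto and Kurihara \cite{SK}. Our contribution is to apply it directly to the element $c_K$, where it reduces to linear algebra.
\end{remark}

\subsection{Notation}

We fix embeddings of $\overline{\bQ}$ into $\mathbb{C}$ and $\overline{\bQ}_p$. The absolute Galois group of a field $F$ is $G_F$. The largest extension of $k$ unramified outside $S_K$ is $k_{S_K}$, and $G_{k,S_K} := \Gal(k_{S_K}/k)$. For a finite extension $F/k$, we write $\fX(F)$ for the Galois group of the largest abelian pro-$p$ extension of $k_\infty F$ unramified outside $p$.

Fix a topological generator $\gamma$ of $\Gamma := \Gal(k_\infty/k)$ and put $t := \gamma-1$, so that $\Lambda := \cO[[\Gamma]] = \cO[[t]]$. Let $Q$ be the fraction field of $\Lambda$, and write $QM := Q\otimes_\Lambda M$. We factor the cyclotomic character as $\omega\kappa$, where $\omega$ is the Teichm\"uller character and $\kappa\colon\Gamma\to 1+p\bZ_p$.

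For $K\in\Omega$, the $p$-extension $(K\cap k_\infty)/k$ is everywhere unramified, hence trivial. The group $\Delta := \Gal(L(\mu_p)/k)$ has order prime to $p$. Therefore
\[
\Gal(KL(\mu_{p^\infty})/k) = \Gamma\times\Gal(K/k)\times\Delta, \qquad \Lambda_K = \Lambda[\Gal(K/k)].
\]
For a $\bZ_p[\Delta]$-module $M$, let $M^\chi$ be the $\chi$-eigenspace of $\cO\otimes_{\bZ_p}M$. Thus $X_K^\chi = \fX(KL(\mu_p))^\chi$. We recall that $H_K$, $P_K$ and $X_K^\chi$ are finitely generated over $\Lambda$, and that $X_k^\chi$ is $\Lambda$-torsion because $\chi$ is even (\cite{Iw1}, \cite[Chapter~XI]{NSW}).

\section{Euler systems and Rubin's lattice}

This section contains the definition of Euler systems and the integrality criterion on which the proof rests.

Let $G$ be a finite abelian group and $R := \Lambda[G]$. For a finitely generated $R$-module $M$, put $M^* := \Hom_R(M,R)$ and ${\bigcap}^s_RM := ({\bigwedge}^s_RM^*)^*$. Since $Q[G]$ is a product of fields, the determinant pairing identifies $Q{\bigwedge}^s_RM$ with $\Hom_R({\bigwedge}^s_RM^*,Q[G])$. Hence the exterior bi-dual is Rubin's lattice:
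\begin{equation}\label{eq:lattice}
{\bigcap}^s_RM = \Bigl\{x\in Q{\bigwedge}^s_RM \Bigm| \Phi(x)\in R \text{ for all } \Phi\in{\bigwedge}^s_RM^*\Bigr\}.
\end{equation}

For $K\in\Omega$, put $F_n := KL(\mu_{p^n})$. Shapiro's lemma and Kummer theory give
\begin{equation}\label{eq:kummer}
H_K = \varprojlim_n\bigl(\bZ_p\otimes\cO_{F_n}[1/p]^\times\bigr)^\chi, \qquad
P_K = \varprojlim_n\Bigl(\prod_{v\mid p}\widehat{F_{n,v}^\times}\Bigr)^\chi,
\end{equation}
where the hat denotes $p$-adic completion. A priori the first formula involves all $S_K$-units. But a prime not above $p$ has infinite residue degree in the cyclotomic tower, so a norm-coherent sequence has valuation zero there. In particular, for $K\subseteq K'$ the projection $\bT_{K'}\to\bT_K$ induces a norm map $H_{K'}\to H_K$, and hence a map
\[
N_{K'/K}\colon Q{\bigwedge}^s_{\Lambda_{K'}}H_{K'}\longrightarrow Q{\bigwedge}^s_{\Lambda_K}H_K.
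\]

For every prime $\fq\notin S$, choose an arithmetic Frobenius element $\Fr_\fq\in G_k$ and put
\[
u_\fq := \chi(\Fr_\fq)^{-1}N(\fq)\Fr_\fq^{-1}\in\Lambda_\cK^\times.
\]
Then $1-u_\fq$ is the Euler factor $\det(1-x\Fr_\fq\mid T)$ evaluated at $x=\Fr_\fq^{-1}$.

\begin{definition}\label{def:es}
For $s\geq0$, the module $\ES_s(T)$ consists of the families $(c_K)_{K\in\Omega}$ such that $c_K\in{\bigcap}^s_{\Lambda_K}H_K$ and
\[
N_{K'/K}(c_{K'}) = \prod_{\fq\in S_{K'}\setminus S_K}(1-u_\fq)\cdot c_K \qquad\text{whenever } K\subseteq K'.
\]
For $s=0$ we have $c_K\in\Lambda_K$, and $N_{K'/K}$ is the natural projection.
\end{definition}

\begin{remark}
This agrees with \cite[Definition~2.6]{Sa1}. The transition map used there is $\Lambda$-linear and sends a wedge of elements of $H_{K'}$ to the wedge of their norms. Such wedges span $Q{\bigwedge}^sH_{K'}$, so that map is the restriction of $N_{K'/K}$.
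\end{remark}

We return to an arbitrary $G$. For a character $\psi\colon G\to\overline{\bQ}_p^\times$, let $E_\psi$ be the field generated by $\cO$ and the values of $\psi$, and put $M_\psi := E_\psi\otimes_{\cO[G]}M$. Then $R_\psi = E_\psi\otimes_\cO\Lambda$, and we denote the map $R\to R_\psi$ again by $\psi$. The ring $\cO[G][1/p]$ is the product of the fields $E_\psi$, taken up to conjugacy. So the functor $M\mapsto M_\psi$ is exact, and an element of $M$ that vanishes in every $M_\psi$ is killed by a power of $p$.

\begin{proposition}\label{prop:key}
Let $0\to H\to P\to X$ be an exact sequence of finitely generated $R$-modules, and let $\theta\in R$. Assume that
\begin{itemize}
\item[(a)] $X$ is finitely generated over $\cO$, and
\item[(b)] for every $\psi$, the characteristic polynomial of $t$ on the $E_\psi$-vector space $X_\psi$ divides $\psi(\theta)$ in $R_\psi$.
\end{itemize}
Then $QH=QP$, and $\theta\cdot b_1\wedge\dots\wedge b_r\in{\bigcap}^r_RH$ for all $b_1,\dots,b_r\in P$.
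\end{proposition}

\begin{proof}
Put $c := \theta\cdot b_1\wedge\dots\wedge b_r$, and let $C$ be the cokernel of ${\bigwedge}^r_RH\to{\bigwedge}^r_RP$.

By (a) and the Cayley--Hamilton theorem, some monic $g\in\cO[t]$ kills $X$. Then $gP\subseteq H$, so $QH=QP$ and $g^rc=0$ in $C$.

Now fix $\psi$. Let $V_i$ be the $R_\psi$-submodule of $X_\psi$ generated by the images of $b_1,\dots,b_i$, with $V_0=0$. Let $d_i\in E_\psi[t]$ be the characteristic polynomial of $t$ on $V_i/V_{i-1}$. By Cayley--Hamilton again, $d_iV_i\subseteq V_{i-1}$. Hence $H_\psi$ contains elements of the form
\[
h_i = d_ib_i+\sum_{j<i}a_{ij}b_j \qquad (a_{ij}\in R_\psi),
\]
and these satisfy
\[
h_1\wedge\dots\wedge h_r = d_1\cdots d_r\cdot b_1\wedge\dots\wedge b_r.
\]
The product $d_1\cdots d_r$ is the characteristic polynomial of $t$ on $V_r\subseteq X_\psi$, so it divides $\psi(\theta)$ by (b). Thus $c=0$ in $C_\psi$. As this holds for every $\psi$, we have $p^nc=0$ in $C$ for some $n$.

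It follows that, for $\Phi\in{\bigwedge}^r_RH^*$, both $g^r\Phi(c)$ and $p^n\Phi(c)$ lie in $\Lambda[G]$. Since $g$ is monic, it is coprime to $p$ in the unique factorization domain $\Lambda$. So every coefficient of $\Phi(c)\in Q[G]$ lies in $\Lambda$, and \eqref{eq:lattice} gives the result.
\end{proof}

\section{The Euler system over a totally real field}

We shall apply Proposition~\ref{prop:key} to $H_K$, $P_K$, $X_K^\chi$ and $\theta=L_{p,K}^\chi$. The facts needed for this are classical, and we collect them in the first two subsections.

\subsection{Stickelberger elements}

We write $L_\Sigma(s,\eta)$ for the $L$-function of a character $\eta$ with the Euler factors at $\Sigma$ removed. Since $\chi\neq1$, the theorem of Deligne and Ribet \cite{DR} provides, for each $K\in\Omega$, an element $\tilde L_{p,K}^\chi\in\Lambda_K$ such that
\begin{equation}\label{eq:interp}
(\kappa\xi)(\tilde L_{p,K}^\chi) = L_{S_K}(0,\chi\xi\omega^{-1})
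\end{equation}
for all finite order characters $\xi$ of $\Gamma\times\Gal(K/k)$. As in \cite[\S3.1]{Sa1}, it is the $\chi$-part of the twist by $\sigma\mapsto\omega\kappa(\sigma)\sigma^{-1}$ of the limit of the $S_K$-truncated Stickelberger elements of the fields $KL(\mu_{p^n})$. By Weierstrass preparation, an element of $\Lambda_K$ is determined by its values at the characters $\kappa\xi$. Following Sakamoto, we put
\[
L_{p,K}^\chi := \prod_{\fq\in S_K\setminus S}(-u_\fq)\cdot\tilde L_{p,K}^\chi.
\]

\begin{lemma}\label{lem:rel}
The family $\cL_p^\chi := (L_{p,K}^\chi)_{K\in\Omega}$ belongs to $\ES_0(T)$.
\end{lemma}

\begin{proof}
For $\fq\notin S_K$ we have $(\kappa\xi)(u_\fq^{-1}) = \chi\xi\omega^{-1}(\Fr_\fq)$. So by \eqref{eq:interp}, the image of $\tilde L_{p,K'}^\chi$ in $\Lambda_K$ is $\prod_{\fq\in S_{K'}\setminus S_K}(1-u_\fq^{-1})\cdot\tilde L_{p,K}^\chi$. Now use $-u_\fq(1-u_\fq^{-1}) = 1-u_\fq$.
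\end{proof}

\subsection{Iwasawa modules and the main conjecture}

Fix $K\in\Omega$. From now on we assume that $X_k^\chi$ has $\mu$-invariant zero. As $X_k^\chi$ is $\Lambda$-torsion, this means that it is finitely generated over $\cO$.

\begin{lemma}\label{lem:exact}
Localization at $p$ fits into an exact sequence of $\Lambda_K$-modules
\[
0\longrightarrow H_K\longrightarrow P_K\longrightarrow X_K^\chi.
\]
\end{lemma}

\begin{proof}
Let $M_n$ be the largest abelian pro-$p$ extension of $F_n=KL(\mu_{p^n})$ unramified outside $p$. Class field theory gives exact sequences of compact groups
\[
\bZ_p\otimes\cO_{F_n}[1/p]^\times\longrightarrow\prod_{v\mid p}\widehat{F_{n,v}^\times}\longrightarrow\Gal(M_n/F_n).
\]
Pass to the limit, take $\chi$-parts and use \eqref{eq:kummer}. The injectivity of the first map in the limit is the weak Leopoldt conjecture for the cyclotomic $\bZ_p$-extension, which is a theorem of Iwasawa (\cite{Iw1}; see \cite[Theorem~10.3.25 and Chapter~XI, \S3]{NSW}).
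\end{proof}

The next lemma is a form of Iwasawa's observation \cite{Iw2} that $\mu=0$ persists in $p$-extensions.

\begin{lemma}\label{lem:mu}
The module $X_K^\chi$ is finitely generated over $\cO$.
\end{lemma}

\begin{proof}
Let $W$ be $\cO/\fm$ with $G_k$ acting through $\chi$. For $J\in\{k,K\}$, put
\[
Y_J := H^1(\Gal(k_{S_K}/k_\infty J),W) = \Hom_\Delta\bigl(\Gal(k_{S_K}/JL(\mu_{p^\infty})),W\bigr);
\]
the equality holds because $p\nmid\#\Delta$. The homomorphisms unramified outside $p$ form the subgroup $\Hom_\cO(X_J^\chi,W)$. For $J=k$ this subgroup is finite by assumption. It has finite index, since $L(\mu_{p^\infty})$ has finitely many non-archimedean primes above $S_K$ and tame inertia groups are procyclic. So $Y_k$ is finite.

By Shapiro's lemma, $Y_K = H^1(\Gal(k_{S_K}/k_\infty),W[\Gal(K/k)])$. Since $\Gal(K/k)$ is a $p$-group, the coefficient module is a successive extension of copies of $W$. Hence $Y_K$ is finite, and so is $X_K^\chi/\fm X_K^\chi$. We conclude by Nakayama's lemma for compact modules.
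\end{proof}

Let $\eta\neq1$ be a totally even character of $G_k$ of finite order, cutting out a field $k_\eta$ with $k_\eta\cap k_\infty=k$. Let $g_\eta\in\bZ_p[\im(\eta)][[t]]$ be the power series with $g_\eta(\kappa(\gamma)^s-1) = L_p(1-s,\eta)$. It is also characterized by
\begin{equation}\label{eq:prim}
(\kappa\rho)(g_\eta) = L_{\{\fp\mid p\}}(0,\eta\rho\omega^{-1})
\end{equation}
for all finite order characters $\rho$ of $\Gamma$ (\cite{DR}, \cite[\S1]{Wi}). The classical main conjecture reads as follows.

\begin{theorem}[{Wiles \cite[Theorem~1.3]{Wi}}]\label{thm:wiles}
The characteristic polynomial of $t$ on the $\eta$-eigenspace of $\overline{\bQ}_p\otimes_{\bZ_p}\fX(k_\eta)$ generates the same ideal of $\bZ_p[\im(\eta)][[t]][1/p]$ as $g_\eta$.
\end{theorem}

\begin{corollary}\label{cor:div}
For every character $\psi$ of $\Gal(K/k)$, the characteristic polynomial of $t$ on $(X_K^\chi)_\psi$ divides $\psi(L_{p,K}^\chi)$ in $E_\psi\otimes_\cO\Lambda$.
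\end{corollary}

\begin{proof}
Put $\eta := \chi\psi$ and $F := KL(\mu_p)$. Since $\psi$ has $p$-power order, $\eta$ is non-trivial and totally even. Also $k_\eta\subseteq F$ and $F\cap k_\infty=k$, so Theorem~\ref{thm:wiles} applies to $\eta$.

Over $\overline{\bQ}_p$, the space $(X_K^\chi)_\psi$ becomes the $\eta$-eigenspace of $\overline{\bQ}_p\otimes\fX(F)$. Both $\fX(F)$ and $\fX(k_\eta)$ are limits of $p$-parts of ray class groups of $p$-power conductor, so the norm and the extension of ideals give maps between them. On $\eta$-eigenspaces, both composites are multiplication by $[F:k_\eta]$. The two eigenspaces are therefore isomorphic, and our polynomial divides $g_\eta$.

Finally, comparing \eqref{eq:interp} for $\xi=\rho\psi$ with \eqref{eq:prim} gives
\[
\psi(\tilde L_{p,K}^\chi) = g_\eta\cdot\prod_{\fq\in S_K,\ \fq\nmid p\infty}\bigl(1-\eta(\fq)N(\fq)^{-1}\gamma_\fq\bigr).
\]
Here $\gamma_\fq\in\Gamma$ is the Frobenius element, and $\eta(\fq) := 0$ if $\eta$ is ramified at $\fq$. So $g_\eta$ divides $\psi(L_{p,K}^\chi)$.
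\end{proof}

\subsection{Construction of the Euler system}

Suppose that \eqref{loc} holds and that $b_1,\dots,b_r$ is a basis of $P_\cK$; choosing one amounts to fixing an isomorphism $P_\cK\cong\Lambda_\cK^r$. By Lemma~\ref{lem:free}, the $b_{i,K}$ form a basis of $P_K$. The rank reduction map is given at level $K$ by
\begin{equation}\label{eq:red}
{\bigcap}^r_{\Lambda_K}H_K\longrightarrow{\bigcap}^r_{\Lambda_K}P_K = \Lambda_K\cdot b_{1,K}\wedge\dots\wedge b_{r,K}\cong\Lambda_K.
\end{equation}
It takes $\ES_r(T)$ to $\ES_0(T)$ because the $b_{i,K}$ are norm-compatible.

\begin{theorem}\label{thm:main}
Assume that $X_k^\chi$ has $\mu$-invariant zero, and let $b_1,\dots,b_r\in P_\cK$.
\begin{itemize}
\item[(i)] The elements $c_K := L_{p,K}^\chi\cdot b_{1,K}\wedge\dots\wedge b_{r,K}$ form an Euler system $c\in\ES_r(T)$.
\item[(ii)] If \eqref{loc} holds and $b_1,\dots,b_r$ is a basis of $P_\cK$, then the rank reduction map is injective, and $c$ is the unique element of $\ES_r(T)$ with image $\cL_p^\chi$.
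\end{itemize}
\end{theorem}

\begin{proof}
(i) Apply Proposition~\ref{prop:key} to the sequence of Lemma~\ref{lem:exact}, with $\theta=L_{p,K}^\chi$. Condition (a) is Lemma~\ref{lem:mu}, and condition (b) is Corollary~\ref{cor:div}. We obtain $QH_K=QP_K$ and $c_K\in{\bigcap}^r_{\Lambda_K}H_K$. Localization commutes with norms, and $b_{i,K'}$ has norm $b_{i,K}$. Hence Lemma~\ref{lem:rel} gives
\[
N_{K'/K}(c_{K'}) = N_{K'/K}(L_{p,K'}^\chi)\cdot b_{1,K}\wedge\dots\wedge b_{r,K} = \prod_{\fq\in S_{K'}\setminus S_K}(1-u_\fq)\cdot c_K.
\]

(ii) The first arrow in \eqref{eq:red} is a restriction of the isomorphism $Q{\bigwedge}^rH_K\to Q{\bigwedge}^rP_K$. So \eqref{eq:red} is injective, and it sends $c_K$ to $L_{p,K}^\chi$ by definition.
\end{proof}

\appendix

\section{A note on local Galois cohomology}

The following standard fact is needed only to define the rank reduction map. We include a proof for completeness.

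\begin{lemma}\label{lem:free}
If \eqref{loc} holds, then $P_\cK$ is free of rank $r$ over $\Lambda_\cK$, and each of its bases maps to a $\Lambda_K$-basis of $P_K$ for every $K\in\Omega$.
\end{lemma}

\begin{proof}
The ring $\Lambda_\cK$ is local with residue field $\bF := \cO/\fm$. For a finite discrete $\Lambda_\cK$-module $M$, on which $\sigma\in G_k$ acts as $\sigma^{-1}$, put
\[
h(M) := \bigoplus_{\fp\mid p}H^1(G_{k_\fp},T\otimes_\cO M).
\]
All composition factors of $M$ are isomorphic to $\bF$, so the corresponding groups $H^0$ and $H^2$ vanish by \eqref{loc}. Hence $h$ is exact, and Tate's local Euler characteristic formula \cite[Theorem~7.3.1]{NSW} gives $\#h(M)=(\#M)^r$.

We have $P_\cK=\varprojlim_Ah(A)$, where $A$ runs over the non-zero finite discrete quotient rings of $\Lambda_\cK$. The transition maps are surjective, so $P_\cK$ maps onto $h(\bF)\cong\bF^r$. Let $b_1,\dots,b_r\in P_\cK$ lift a basis of $h(\bF)$. Applying $h$ to a presentation $A^m\to A\to\bF\to0$ shows that $h(A)\otimes_A\bF=h(\bF)$. So the map $A^r\to h(A)$ defined by the $b_i$ is surjective by Nakayama's lemma, and bijective by counting.

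Taking the limit over all $A$, or over the quotients of $\Lambda_K$, we find that the $b_i$ give bases of $P_\cK$ and of $P_K$. Every basis of $P_\cK$ arises in this way, since its image generates $h(\bF)$.
\end{proof}

\end{document}
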